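\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\evensidemargin\oddsidemargin
\numberwithin{equation}{section}

\newtheorem*{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{frem}{Final Remark}

\def\a{\alpha}
\def\eps{\varepsilon}
\def\EE{\mathbb{E}}
\def\pb{\mathbb{P}}
\def\rl{\mathbb{R}}
\def\cY{\mathcal{Y}}
\def\hta{\hat\tau}
\def\elaw{\stackrel{d}{=}}
\def\Un{\mathbf{1}}

\begin{document}

\title[Unimodality for dependent sums]{Unimodality for dependent sums and hitting densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\sum c_k e^{u_k}$ is unimodal whenever the $c_k$ are non-negative and $(u_k)$ is a gradient field with convex potentials, on any finite graph. This extends Yamazato's theorem on self-decomposable laws to summands which need be neither independent nor infinitely divisible, and gives a short proof of that theorem. In particular, every linear combination of independent multiplicatively strongly unimodal variables is unimodal. Applications are given to hitting times of stable and self-similar processes, order statistics, $\beta$-ensembles and multiplicative cascades.
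\end{abstract}

\maketitle

\section{An additive property of gradient fields}

Let $u=(u_1,\ldots,u_N)$ be a random vector whose density is proportional to $e^{-V}$, where
\begin{equation}\label{pot}
V(u)\;=\;\sum_{k=1}^N V_k(u_k)\;+\sum_{1\le j<k\le N}V_{jk}(u_j-u_k)
\end{equation}
and the functions $V_k,V_{jk}:\rl\to(-\infty,+\infty]$ are convex. We call $u$ a {\em convex gradient field}. Infinite values allow for constraints such as $u_1>u_2$. The property is preserved if we add a constant vector to $u$, or multiply $u$ by a non-zero real number. We are interested in the shape of the law of
\begin{equation}\label{sum}
S\;=\;c_1e^{u_1}+\cdots+c_Ne^{u_N},\qquad c_1,\ldots,c_N\ge 0.
\end{equation}
A law on $\rl$ is {\em unimodal} if its distribution function is convex to the left of some point and concave to the right of it. Weak limits of unimodal laws are unimodal, see Section 52 in \cite{S}.

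When the $V_{jk}$ vanish, the $e^{u_k}$ are independent and their logarithms have log-concave densities. Cuculescu and Theodorescu \cite{CT} showed that such variables preserve unimodality under independent multiplication, in analogy with Ibragimov's theorem \cite{I} for addition. We call them, together with the positive constants, {\em multiplicatively strongly unimodal} (MSU).

Sums of dependent products like (\ref{sum}) are typical of hitting problems, where the Markov property cuts a time into a sum and self-similarity turns each term into a product. Neither operation preserves unimodality, and beyond R\"osler's theorem for diffusions \cite{R} two main tools are available. The multiplicative one is the MSU property. Simon \cite{Th1} used it to prove that the hitting times of a spectrally positive stable process of index $\a\le 3/2$ are unimodal, and Letemplier and Simon \cite{LS} then treated all stable processes hitting points. The additive one is Yamazato's theorem \cite{Y} that self-decomposable laws are unimodal. Its proof builds on Wolfe's one-sided case \cite{W1} and on an integro-differential equation for the density, see Section 53 in \cite{S}. A shorter argument is known for stable laws \cite{Th3}.

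Each tool is lost under the other operation. A positive stable variable of index larger than $1/2$ is a limit of sums of independent Pareto variables, which are MSU, but it is not MSU \cite{Th2}. A positive constant is self-decomposable, but its product with a uniform variable is not even infinitely divisible. The closest earlier work known to us is Bondesson's: generalized Gamma convolutions are stable under both operations \cite{B2}, and some dependent sums are covered by multivariate hyperbolic complete monotonicity \cite{B1,Sj}. That theory imposes sign conditions on derivatives of all orders, and yields unimodality through infinite divisibility and Yamazato's theorem. We show that convexity is enough.

\begin{theo}
For every convex gradient field and all $c_1,\ldots,c_N\ge0$, the random variable $S$ is unimodal. So is the difference of any two independent random variables of this form.
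\end{theo}

\noindent{\em Proof}: Letting coefficients tend to zero and translating $u$, we may suppose that all the $c_k$ equal one. Call a smooth function on $\rl$ {\em tame} if it and each of its derivatives grow at most exponentially. Call $V$ {\em regular} if all the $V_k,V_{jk}$ are tame and $V_k''\ge\eps$ for some $\eps>0$ and every $k$.

We first reduce to regular potentials. After modifying $V$ on a null set, each function $W$ among the $V_k,V_{jk}$ is lower semi-continuous. Its envelope
$$W^\delta(t)\;=\;\min_{s\in\rl}\Big\{W(s)+\frac{(t-s)^2}{2\delta}\Big\}$$
is finite and convex, has a $(1/\delta)$-Lipschitz derivative, and increases to $W$ as $\delta\downarrow0$. Convolving $W^\delta$ with a smooth even probability density supported in $[-r,r]$ gives a tame convex function, at uniform distance at most $r^2/2\delta$ from $W^\delta$. Make this replacement for every $W$ and add $\eps|u|^2$. The resulting potential $\tilde V$ is regular. If $r$, $\delta$ and $\eps$ tend to zero in this order, then $e^{-\tilde V}\to e^{-V}$ in $L^1$ by dominated convergence. It is therefore enough to prove both assertions for regular potentials.

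Let $V$ be regular. For a tame function $g$, let $f_{k,g}$ be the density of the image of the signed measure $g(u_k)e^{-V(u)}du$ under the map $u\mapsto \sum_j e^{u_j}$. Write $f$ for this density when $g=1$. We do not normalize it. Since $V(u)\ge \eps|u|^2/2-C(1+|u|)$, the function
$$p(y)\;=\;\frac{g(\log y_k)\,e^{-V(\log y_1,\ldots,\log y_N)}}{y_1\cdots y_N},$$
extended by zero outside $(0,\infty)^N$, belongs to the Schwartz space of $\rl^N$. Moreover,
$$f_{k,g}(x)\;=\;\int_{\rl^{N-1}}p(x-y_2-\cdots-y_N,y_2,\ldots,y_N)\,dy_2\cdots dy_N.$$
This justifies all the differentiations and integrations by parts below. It also shows that $f$ is a Schwartz function, positive on $(0,\infty)$ and zero elsewhere.

We claim that at every $x>0$ such that $f'(x)=0$, the following two statements hold.
\begin{itemize}
\item[(A)] For every $k$ and every tame non-decreasing $g$, one has $f_{k,g}'(x)\ge0$. The inequality is strict if $g'>0$ everywhere.
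\item[(B)] One has $f''(x)<0$.
\end{itemize}

First, (A) implies (B). The two-body terms in (\ref{pot}) do not change when all the coordinates are shifted by the same amount, so that $\sum_k\partial_kV(u)=\sum_kV_k'(u_k)$. For a test function $\varphi$ and with $S=\sum_je^{u_j}$, integrating $\sum_k\partial_k(\varphi(S)e^{-V})$ over $\rl^N$ gives
$$\int S\varphi'(S)\,e^{-V}du\;=\;\sum_{k=1}^N\int\varphi(S)V_k'(u_k)\,e^{-V}du.$$
In other words, $-(xf)'=\sum_kf_{k,V_k'}$. Differentiating once more, we get
\begin{equation}\label{scale}
xf''(x)+2f'(x)\;=\;-\sum_{k=1}^Nf'_{k,V_k'}(x).
\end{equation}
As $V_k''>0$, the right-hand side is negative at a zero of $f'$ by (A), and (B) follows.

We now prove (A) by induction on $N$. If $N=1$, then $f_{1,g}(x)=g(\log x)f(x)$, whose derivative at a zero of $f'$ is $g'(\log x)f(x)/x$. Let $N\ge2$ and suppose that (A), hence (B), holds for all regular potentials in $N-1$ variables. Relabelling the coordinates, we may take $k=N$. Freezing $u_N=t$ leaves the potential
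$$V^t(u_1,\ldots,u_{N-1})\;=\;\sum_{j<N}\big(V_j(u_j)+V_{jN}(u_j-t)\big)\;+\sum_{i<j<N}V_{ij}(u_i-u_j),$$
which is regular. Denote its densities by $f^t$ and $f^t_{j,g}$. Fix $x>0$ with $f'(x)=0$, and set
$$D(t)\;=\;(f^t)'(x-e^t),\qquad t<\log x.$$
By Fubini's theorem, for every tame $g$,
\begin{equation}\label{freeze}
f'_{N,g}(x)\;=\;\int_{-\infty}^{\log x}g(t)\,e^{-V_N(t)}D(t)\,dt.
\end{equation}
The functions $g_j=V_{jN}'(\,\cdot-t)$ are tame and non-decreasing, and we have $\partial_te^{-V^t}=\sum_{j<N}g_j(u_j)e^{-V^t}$. Hence
$$D'(t)\;=\;-e^t\,(f^t)''(x-e^t)\;+\;\sum_{j<N}(f^t_{j,g_j})'(x-e^t).$$
If $D(t)=0$, the induction hypothesis applies to $V^t$ at the point $x-e^t>0$. The first term is then positive by (B), and the others are non-negative by (A). Thus $D'>0$ at every zero of $D$, so that $D$ has at most one zero.

On the other hand, (\ref{freeze}) with $g=1$ shows that $e^{-V_N}D$ has integral $f'(x)=0$. Therefore $D$ has exactly one zero $t_0$, is negative before $t_0$, and is positive after it. It follows that
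$$f'_{N,g}(x)\;=\;\int_{-\infty}^{\log x}\big(g(t)-g(t_0)\big)\,e^{-V_N(t)}D(t)\,dt\;\ge\;0,$$
with strict inequality if $g'>0$. This completes the induction. By (B), $f'$ has a single zero $m$ in $(0,\infty)$, is positive on $(0,m)$, and is negative on $(m,\infty)$. The first assertion is proved.

For the second assertion, let $f_+,f_-$ be the densities attached to two regular potentials, and let $m_+,m_-$ be their modes. The density of the difference is proportional to
$$h(x)\;=\;\int_0^\infty f_+(s)f_-(s-x)\,ds.$$
It suffices to show that $h''(x)<0$ whenever $h'(x)=0$. Exchanging the two variables if necessary, we may suppose that $s_0=x+m_-\le m_+$. The function $s\mapsto f_-'(s-x)$ is non-negative before $s_0$ and negative after it. Since
$$0\;=\;h'(x)\;=\;-\int_0^\infty f_+(s)f_-'(s-x)\,ds,$$
we must have $s_0>0$. Consequently $\theta=f_+'(s_0)/f_+(s_0)$ is well defined and non-negative. The function $e^{-\theta s}f_+(s)$ is again attached to a regular potential, obtained by adding $\theta e^{u_k}$ to each one-body term, and $s_0$ is its critical point. By the first part, $f_+'-\theta f_+$ is positive on $(0,s_0)$ and negative on $(s_0,\infty)$. Using $h'(x)=0$ again, we conclude that
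$$h''(x)\;=\;-\int_0^\infty f_+'(s)f_-'(s-x)\,ds\;=\;-\int_0^\infty\big(f_+'(s)-\theta f_+(s)\big)f_-'(s-x)\,ds\;<\;0.$$
\hfill$\Box$

\begin{rem}
The last paragraph is a version of Yamazato's convolution lemma \cite{Y}. Statement (A) says that the conditional law of $u_k$ given $S=x$ increases with $x$ at the mode. It should be compared with Efron's theorem \cite{E}, which gives this monotonicity at every $x$ for independent log-concave summands. The point of the proof is that the weaker statement can be carried through an induction, because (\ref{scale}) turns it back into unimodality.
\end{rem}

\section{Sums, products and self-decomposable laws}

Let $\cY$ be the weak closure of the set of all laws of the form (\ref{sum}). We write $X\in\cY$ when the law of $X$ belongs to $\cY$. By the Theorem, every element of $\cY$ is unimodal, and so is the difference of two independent elements.

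We use the following description of self-decomposable laws, which is Corollary 15.11 in \cite{S}. They are the infinitely divisible laws whose L\'evy measure has density $k_+(y)/y$ on $(0,\infty)$ and $k_-(|y|)/|y|$ on $(-\infty,0)$, with $k_+$ and $k_-$ non-increasing. All stable laws are of this kind.

\begin{prop}\label{closure}
The class $\cY$ has the following properties.
\begin{itemize}
\item[(a)] If $u$ is a convex gradient field, $B_1,\ldots,B_N\in\cY$, and $u,B_1,\ldots,B_N$ are independent, then $\sum_kB_ke^{u_k}\in\cY$. In particular, $\cY$ is stable under independent sums and under multiplication by an independent MSU variable.
\item[(b)] It contains all MSU laws and all self-decomposable laws on $[0,\infty)$.
\item[(c)] If $\mu\in\cY$ and $\theta>0$, then $e^{-\theta x}\mu(dx)$, once normalized, belongs to $\cY$.
\end{itemize}
\end{prop}

\noindent{\em Proof}: (a) By closure, we may suppose that $B_k=\sum_ic_{k,i}e^{v_{k,i}}$, where the $v_k=(v_{k,i})_i$ are independent convex gradient fields. Set $w_{k,i}=u_k+v_{k,i}$. The change of variables $(u,v)\mapsto(u,w)$ has Jacobian one. It turns each one-body term of $v_k$ into a convex function of $w_{k,i}-u_k$, and it leaves the form of the two-body terms unchanged. Hence $(u,w)$ is a convex gradient field. The sum $\sum_{k,i}c_{k,i}e^{w_{k,i}}$ is of the form (\ref{sum}), with coefficient zero for each $u_k$. For products, take $N=1$. For sums, let $u$ be a standard Gaussian vector multiplied by a factor tending to zero.

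(b) MSU laws correspond to $N=1$, constants being obtained as limits. Fix $\lambda,L>0$ and let $U_1,U_2,\ldots$ be independent and uniform on $(0,1)$. The variables $LU_i^{n/\lambda}$ are MSU, since $-\log U_i$ is exponential. For $q\ge0$,
$$\EE\Big[e^{-q\sum_{i\le n}LU_i^{n/\lambda}}\Big]\;=\;\Big(1-\frac{\lambda}{n}\int_0^L(1-e^{-qy})\Big(\frac yL\Big)^{\lambda/n}\frac{dy}{y}\Big)^n,$$
and as $n\to\infty$ this tends to
$$\exp\Big(-\lambda\int_0^L(1-e^{-qy})\,\frac{dy}{y}\Big).$$
So $\cY$ contains the driftless law with $k_+=\lambda\Un_{(0,L)}$ and $k_-=0$. A general $k_+$ is, almost everywhere, an increasing limit of finite sums of such functions. We conclude by stability under sums, which also allows us to add a non-negative drift.

(c) For a law of the form (\ref{sum}), this operation adds the convex function $\theta c_ke^{u_k}$ to $V_k$. It is also weakly continuous.
\hfill$\Box$

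\begin{coro}\label{linear}
Let $X_1,\ldots,X_n$ be independent. Suppose that each of them is MSU, or belongs to $\cY$, or is self-decomposable on $\rl$, or has a log-concave density on $\rl$. Then $a_1X_1+\cdots+a_nX_n$ is unimodal for all real $a_1,\ldots,a_n$.
\end{coro}

\noindent{\em Proof}: Consider the weak limits of variables $b+X-X'$, with $b\in\rl$ and $X,X'\in\cY$ independent. They are unimodal by the Theorem, and they are stable under independent linear combinations by Proposition \ref{closure}. It remains to check that they include the last two kinds of variables.

If $Z$ has a log-concave density, then $e^{\eps Z}$ is MSU and $(e^{\eps Z}-1)/\eps\to Z$ as $\eps\to0$. This covers in particular the Gaussian component of a self-decomposable law. For the remaining component, approximate $k_+$ and $k_-$ from below by step functions in the L\'evy--Khintchine formula, as in the preceding proof. The approximating laws have the form $b+X-X'$.
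\hfill$\Box$

\begin{rem}
The case $n=1$ contains Yamazato's theorem, which has not been used above. The corollary goes well beyond infinite divisibility. For instance, it applies to any linear combination of real powers of independent Gamma variables, Pareto variables and Beta variables with second parameter at least one.
\end{rem}

\section{Complements on hitting times}

Let $X$ be a strictly stable L\'evy process of index $\a\in(1,2)$ started from zero, let $\rho=\pb[X_1>0]$, and let $\tau_x=\inf\{t>0,\ X_t=x\}$. If $\a\rho=1$, there are no positive jumps and $\tau_1$ is a positive $(1/\a)$-stable variable. Otherwise, up to a multiplicative constant, one has the independent factorization
\begin{equation}\label{fact}
\tau_1\;\elaw\;U\times Z,
\end{equation}
where $Z$ is positive $(1/\a)$-stable and $U$ has a density on $(0,\infty)$ proportional to
$$\frac{t^{1/\a}}{t^2+2t\cos(\pi\a\rho)+1}\cdot$$
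This is the main result of \cite{Th1} in the spectrally positive case $\a\rho=\a-1$. The general case is obtained in \cite{LS} from the Mellin transform computed in \cite{KKPW}.

The unimodality of single hitting times says nothing about their sums, not even about the time needed to reach a point and come back. For $x_1,\ldots,x_n\in\rl$ with $x_i\neq x_{i-1}$ and $x_0=0$, set $\sigma_0=0$ and
$$\sigma_i\;=\;\inf\{t>\sigma_{i-1},\ X_t=x_i\},\qquad 1\le i\le n.$$

\begin{coro}\label{tour}
Suppose either that $X$ is spectrally positive with $\a\le3/2$, or that $\a\rho\le1/2$ and $0<x_1<\cdots<x_n$. Then $\sigma_n$ is unimodal. It remains so when conditioned to be smaller than an independent exponential time.
\end{coro}

\noindent{\em Proof}: In both cases $c=\cos(\pi\a\rho)\ge0$. The second derivative of $\log(\cosh t+c)$ is $(1+c\cosh t)/(\cosh t+c)^2>0$, so that $U$ is MSU, as was observed in \cite{Th1}. Since $Z$ is self-decomposable, (\ref{fact}) and Proposition \ref{closure} give $\tau_1\in\cY$. In the spectrally positive case $\tau_{-1}$ is positive stable, and hence belongs to $\cY$ as well.

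By the strong Markov property and scaling, $\sigma_n$ is a sum of independent copies of $|x_i-x_{i-1}|^\a\tau_{\pm1}$, the sign being that of $x_i-x_{i-1}$. Therefore $\sigma_n\in\cY$. The last assertion follows from Proposition \ref{closure} (c).
\hfill$\Box$

\medskip

The next two results involve dependent summands. Let $X$ be spectrally positive with arbitrary $\a\in(1,2)$. The time $\hta_1=\tau_{-1}$ is the sum of the lengths $J_1>J_2>\cdots$ of the excursions that $X$ makes above its infimum before hitting $-1$.

\begin{coro}
For every bounded non-negative sequence $(c_k)$, the variable $\sum_kc_kJ_k$ is unimodal. In particular, $\hta_1$ stays unimodal after its $r$ longest excursions are removed, for every $r\ge1$.
\end{coro}

\noindent{\em Proof}: The $J_k$ are the ranked jumps, on $[0,1]$, of the $(1/\a)$-stable subordinator $x\mapsto\tau_{-x}$. Up to a common constant, they are distributed as $\Gamma_k^{-\a}$, where $\Gamma_1<\Gamma_2<\cdots$ are the points of a standard Poisson process. The vector with coordinates $u_k=-\a\log\Gamma_k$, $k\le N$, has a density proportional to
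$$\exp\Big(-\frac1\a\sum_{k=1}^Nu_k\,-\,e^{-u_N/\a}\Big)\,\Un_{\{u_1>\cdots>u_N\}}.$$
This is a convex gradient field. Apply the Theorem and let $N\to\infty$.
\hfill$\Box$

\medskip

Now fix $\a>0$ and an MSU variable $A$ with $\EE[\log A]<0$. Consider the self-similar process on $(0,\infty)$ which stays at $x$ for a time distributed as $x^\a B$, then jumps to a position distributed as $xA$, all these choices being independent. It is a Markov process when $B$ is exponential.

\begin{coro}
If $B\in\cY$ is positive and $\EE[\log(1+B)]<\infty$, then the time at which this process reaches the origin is finite and unimodal.
\end{coro}

\noindent{\em Proof}: Starting from one, this time is $\sum_{n\ge0}B_n(A_1\cdots A_n)^\a$, where the $A_i$ and $B_n$ are independent copies of $A$ and $B$. The series converges a.s. by the law of large numbers. Its partial sums are obtained by iterating, with independent coefficients, the map $x\mapsto B+A^\a x$. Since $A^\a$ is MSU, this map preserves $\cY$ by Proposition \ref{closure}.
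\hfill$\Box$

\begin{rem}
The same proof applies to any convergent perpetuity $\sum_nB_nA_1\cdots A_n$ with independent MSU variables $A_i$ and independent $B_n\in\cY$, which need not be identically distributed. Proposition \ref{closure} (a) also covers correlated random environments. For example, the annealed hitting times of a pure birth process with rates $e^{-u_k}$ are unimodal whenever $u$ is a convex gradient field.
\end{rem}

\section{Some remarks on other dependent sums}

Convex gradient fields occur in several models unrelated to hitting times. We begin with ordered particles. Let $\beta\ge0$, and let $w\ge0$ be a function on $(0,\infty)$ such that $t\mapsto w(e^t)$ is log-concave. Suppose that $Y_1>\cdots>Y_N>0$ have a joint density proportional to
$$\prod_{j<k}(y_j-y_k)^\beta\;\prod_{k}w(y_k).$$

\begin{coro}
For every $p\neq0$ and all $c_1,\ldots,c_N\ge0$, the variable $\sum_kc_kY_k^p$ is unimodal.
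\end{coro}

\noindent{\em Proof}: Set $u_k=\log y_k$. For $u_j>u_k$ one has
$$-\log(y_j-y_k)\;=\;-u_j-\log\big(1-e^{-(u_j-u_k)}\big),$$
and the last term is a convex function of $u_j-u_k$. The Jacobian only adds linear terms to the potential. Hence $(\log Y_k)$ and $(p\log Y_k)$ are convex gradient fields.
\hfill$\Box$

\medskip

For $\beta=0$, this covers all non-negative linear combinations of the order statistics of an MSU sample, and in particular trimmed means. For $\beta>0$, it covers the Laguerre ensembles $w(y)=y^ae^{-y}$ and the Jacobi ensembles $w(y)=y^a(1-y)^b\Un_{\{y<1\}}$, with $a>-1$ and $b\ge0$.

Next, attach independent MSU weights $A_e$ to the edges of a locally finite rooted tree. Let $Z_n$ be the sum, over all paths of length $n$ descending from the root, of the product of the weights along the path.

\begin{coro}
The variable $Z_n$ is unimodal, and so is every limit in law of $a_nZ_n$ with $a_n>0$.
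\end{coro}

\noindent{\em Proof}: Decomposing at the root, $Z_n$ is a sum of independent terms $A_eZ_{n-1}^{(e)}$, where $Z_{n-1}^{(e)}$ is the corresponding sum for the subtree above $e$. By induction and Proposition \ref{closure}, $Z_n\in\cY$.
\hfill$\Box$

\medskip

This applies to the total mass of Mandelbrot's cascades \cite{KP} with MSU weights. It also applies to the limit of the derivative martingale of the associated branching random walk, under the assumptions of \cite{AS}, where $\sqrt n\,Z_n$ is shown to converge in probability to a constant multiple of that limit.

\begin{coro}\label{gauss}
Let $u$ be a non-degenerate Gaussian vector whose inverse covariance matrix $Q$ has non-positive off-diagonal entries and non-negative row sums. Then $\sum_kc_ke^{u_k}$ is unimodal for all $c_k\ge0$.
\end{coro}

\noindent{\em Proof}: The mean of $u$ can be absorbed in the $c_k$. If $r_k$ denotes the $k$-th row sum of $Q$, then
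$$\langle u,Qu\rangle\;=\;\sum_kr_ku_k^2+\sum_{j<k}|Q_{jk}|(u_j-u_k)^2,$$
which is of the form (\ref{pot}).
\hfill$\Box$

\medskip

The assumption holds for the Gaussian free field on any finite network with Dirichlet boundary. The conclusion passes to scaling limits, such as the total mass of subcritical Liouville measures \cite{RV}. For independent coordinates, Corollary \ref{gauss} follows from Thorin's work \cite{T} and Yamazato's theorem. The Gaussian case is the one closest to \cite{B1,Sj}, and we do not claim that it is beyond the methods of those papers. The Theorem, however, applies equally to every Ginzburg--Landau field with a convex potential.

The form (\ref{pot}) cannot be replaced by mere convexity of $V$. Indeed, let $G$ be Gaussian with mean $3$ and variance $1$. At the point $2\cosh t$, $t>0$, the density of $e^G+e^{-G}$ is proportional to
$$e^{-t^2/2}\,\frac{\cosh 3t}{\sinh t}\cdot$$
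This function is infinite at $0+$, and its logarithmic derivative at $t=1$ equals $3\tanh3-1-\coth1>0$. Hence $e^G+e^{-G}$ is not unimodal. By weak closure, the same is true of $e^{G_1}+e^{G_2}$ for a Gaussian pair with means $3$ and $-3$, unit variances, and correlation close enough to $-1$.

\begin{frem}
Three questions are not settled here. First, we do not know whether the product of two independent elements of $\cY$ is unimodal, nor whether Corollary \ref{tour} holds for all stable processes hitting points. Second, our proof allows coefficients of both signs in (\ref{sum}) only when the positive and negative parts are independent. Third, it does not extend to vector coefficients. Such an extension would bear on the unimodality of non-symmetric multivariate stable laws, the symmetric case being due to Wolfe \cite{W2}.
\end{frem}

\end{document}
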